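\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cE}{\mathcal E}

\title{Randomized Local Routing on Delaunay Triangulations\\ Beats Every Deterministic Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Any two vertices of a planar Delaunay triangulation are joined by a path of length at most \(1.5949\) times their distance. A local routing algorithm has to find a short path while seeing only the neighbors of its current vertex, and the best ratio known for such an algorithm is \(3.56\). We give a randomized rule with expected ratio at most \(1.76\). No algorithm can achieve less than \(1.5932\), so the rule is within \(11\%\) of optimal. It draws one random number at the source and then makes one comparison per step. We also raise the lower bound for deterministic local algorithms from \(1.70\) to \(1.762\), even with unlimited memory and for points in convex position. Randomization therefore strictly improves the optimal routing ratio. The upper bound rests on a potential whose only free part is a function of one angle. Its verification is elementary, so the argument also bounds the Delaunay stretch factor by \(1.76\) without computer assistance.
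\end{abstract}

\section{Introduction}\label{sec:intro}

A triangulation of a finite set \(S\subset\mathbb R^2\) is \emph{Delaunay} if no point of \(S\) lies inside the circumcircle of a triangle. Such triangulations contain short paths. Mo, Cheng and Ding~\cite{mcd} recently proved that any two vertices \(u,v\) are joined by a path of length at most \(1.5949\norm{u-v}\), and examples of Xia and Zhang~\cite{xz} require more than \(1.5932\norm{u-v}\).

A message in a geographic network must find its path without a map. An algorithm is \textbf{\emph{\(k\)-local}} if it knows the coordinates of the source \(u\) and the target \(v\), and at each visited vertex sees only the subgraph within \(k\) edges of that vertex. Its \textbf{\emph{routing ratio}} is the supremum, over all Delaunay triangulations and all \(u\ne v\), of the length of its path divided by \(\norm{u-v}\). For a randomized algorithm we use the expected length; the triangulation and the pair are fixed before the random choices are made.

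The best routing ratio has been studied since the work of Bose and Morin~\cite{bm}. It is much less well understood than the stretch factor, as Table~\ref{tab:bounds} shows.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lllll@{}}
\toprule
& Year & Bound & Algorithms & Reference\\
\midrule
Lower bounds & 2011 & \(1.5932\) & all & Xia and Zhang~\cite{xz}\\
& 2015 & \(1.70\) & deterministic & Bonichon et al.~\cite{bbdpr}\\
& 2026 & \(1.762\) & deterministic & Theorem~\ref{thm:lower}\\
\midrule
Upper bounds & 1999 & \(45.75\) & deterministic & Bose and Morin~\cite{bm}\\
& 2014 & \(15.48\) & deterministic & Bose et al.~\cite{bddt}\\
& 2015 & \(5.90\) & deterministic & Bonichon et al.~\cite{bbdpr}\\
& 2018 & \(3.56\) & deterministic & Bonichon et al.~\cite{bbddhs}\\
& 2026 & \(1.76\) & randomized & Theorem~\ref{thm:upper}\\
\bottomrule
\end{tabular}
\caption{Bounds on the ratio of local routing on Delaunay triangulations.}
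\label{tab:bounds}
\end{table}

We improve the bounds on both sides, and the two new bounds cross.

\begin{maintheorem}\label{thm:upper}
There is a randomized \(1\)-local algorithm that, on every planar Delaunay triangulation and for all vertices \(u,v\), always reaches \(v\) and does so along a path of expected length at most \(1.76\,\norm{u-v}\). Apart from \(u\) and \(v\), the message carries a single random number, which never changes.
\end{maintheorem}

\begin{maintheorem}\label{thm:lower}
For every \(k\), every deterministic \(k\)-local algorithm has routing ratio greater than \(1.762\). This holds for algorithms with unlimited memory and for point sets in convex position.
\end{maintheorem}

\paragraph{Consequences.}
The optimal ratios for randomized and deterministic algorithms satisfy
\[
1.5932<\rho_{\rm rand}\le1.76<1.762<\rho_{\rm det}\le3.56 .
\]
Some outcome of the random choice is at least as good as the average, so Theorem~\ref{thm:upper} also bounds the stretch factor by \(1.76\). This is weaker than the bound of~\cite{mcd}, which uses about a million interval computations. It is stronger than the earlier computer-assisted bound \(1.998\) of Xia~\cite{xia}, and every numerical value in our proof can be checked with a calculator. We do not determine the exact stretch factor or the exact routing ratios.

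\paragraph{Obstacles to a Direct Proof.}
Put \([u,v]\) on the \(x\)-axis. The triangles that it crosses form a corridor with an upper and a lower side. A path can change sides along an edge crossing the axis, called a \emph{gate}. The analysis in~\cite{mcd} keeps the distances to both ends of each gate and selects a path only after reaching \(v\). A local algorithm has to be at one end. If it rarely changes sides, it can be kept on the long side. If it changes whenever the other side looks shorter, small changes in the circumcircles can make it pay for long gates.

\subsection{Overview of the Method}

\paragraph{Threshold Rule.}
Let \(s\in(-1,1)\) be the height of the center of a circumcircle above the axis, divided by its radius. The algorithm draws \(\tau\) uniformly from \((-1,1)\) and prefers the upper side exactly when \(s<\tau\). Since \(\tau\) is drawn only once, a change of \(s\) by \(\Delta s\) causes a change of sides with probability \(|\Delta s|/2\). The expected cost of a gate is therefore small when its two circumcircles are close.

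\paragraph{A Potential for the Expected Length.}
We follow the progress accounting of~\cite{mcd}, including its division of a step into a slide of the gate and a motion of the disk along a pencil. Our potential pays exactly for the expected length of the arcs, apart from a monotone correction given by one function \(F\). The remaining inequality is convex in \(s\). It therefore reduces to inequalities in two angles, and these are linear in a function \(Q\) that determines \(F\).

\paragraph{Repeated Commitment.}
For the lower bound, an adversary waits until the algorithm has chosen a side and then bends the corridor toward that side. The bend is chosen so that continuing and crossing over cost about the same. The position is then symmetric again, and the adversary can repeat the move on a larger disk. Four rounds suffice.

Section~\ref{sec:rule} defines the algorithm, and Section~\ref{sec:accounting} introduces the potential. Sections~\ref{sec:reduction}--\ref{sec:verify} construct \(F\) and verify it. Section~\ref{sec:lower} builds the adversary, and Section~\ref{sec:proofs} assembles the proofs.

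\subsection{Related Work}

\paragraph{Bounds on the Stretch Factor.}
The first constant bounds are due to Dobkin, Friedman and Supowit~\cite{dfs} and to Keil and Gutwin~\cite{kg}. Xia~\cite{xia} introduced chains of disks and the motion of a disk through the ends of a gate. The angular coordinates and the two-stage analysis of a step used below come from~\cite{mcd}. We prove what we need of them, and we do not use the certificate of that paper.

\paragraph{Local Routing.}
Chew's algorithm for \(L_1\)-Delaunay triangulations~\cite{chew} chooses each step by examining the last crossed triangle at the current vertex. The algorithms of~\cite{bbdpr,bbddhs} do the same, and so does ours; only the test differs. The lower bound of~\cite{bbdpr} hides a choice between two mirror images until the algorithm has moved. Theorem~\ref{thm:lower} iterates that idea. For Delaunay triangulations defined by an equilateral triangle, the optimal deterministic ratio is known to be \(5/\sqrt3\)~\cite{bfrv}. Rounding a changing probability by one fixed random threshold is a standard device in online algorithms.

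\section{Disk Chains and the Threshold Rule}\label{sec:rule}

In this section we define the algorithm and bound its expected length by a sum with one term for each disk and each gate. The coordinates of a point \(p\) are \(x(p)\) and \(y(p)\). Both \(u\) and \(v\) lie on the \(x\)-axis, with \(x(u)<x(v)\).

Call a triangle \emph{crossed} if \([u,v]\) meets its interior. For a crossed triangle with circumcenter \(o\) and circumradius \(r\), let \(s=y(o)/r\in(-1,1)\).

\begin{definition}[Threshold rule]\label{def:rule}
Draw \(\tau\) uniformly from \((-1,1)\). If the segment leaves a crossed triangle through a vertex, that vertex is the \emph{exit} of the triangle. If it leaves through an edge, the exit is the upper end of the edge when \(s<\tau\), and the lower end otherwise.

At a vertex \(p\ne v\), follow the edge from \(p\) along \([u,v]\) toward \(v\), if there is one. Otherwise move to the exit of the last crossed triangle that has \(p\) as a vertex.
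\end{definition}

The rule is \(1\)-local. List \(u\), the exits of all crossed triangles, and the right ends of the edges contained in \([u,v]\), in their order along the segment. The list ends at \(v\). Each entry other than \(v\) is a vertex of the triangle or edge that produces the next entry. Hence every step of the rule moves strictly forward in the list. The rule reaches \(v\), and its path is no longer than the polygonal line through the whole list.

We may bound this line separately between consecutive points of \(S\) on the segment. An edge on the segment costs its own length. So assume from now on that the open segment contains no point of \(S\) and that \([u,v]\) is not an edge.

Let \(O_1,\dots,O_n\) be the circumdisks of the crossed triangles, with parameters \(s_1,\dots,s_n\). Consecutive disks may coincide. Let \(G_i=[a_i,b_i]\) be the gate between the \(i\)-th and the \((i+1)\)-th triangle, with \(a_i\) above the axis. Put \(a_0=b_0=u\) and \(a_n=b_n=v\). The chords \(G_{i-1}\) and \(G_i\) of \(O_i\) do not cross, and they meet the axis in this order. So \(a_{i-1},a_i\) appear in this order on the upper arc of \(O_i\), traversed from its left end, and likewise \(b_{i-1},b_i\) on the lower arc. Let \(L_i^+\) and \(L_i^-\) be the lengths of the arcs from \(a_{i-1}\) to \(a_i\) and from \(b_{i-1}\) to \(b_i\).

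\begin{lemma}[Expected length]\label{lem:expected}
The expected length of the path of the threshold rule is at most
\begin{equation}\label{eq:expected}
\sum_{i=1}^n\Bigl(\frac{1-s_i}2L_i^++\frac{1+s_i}2L_i^-\Bigr)+\sum_{i=1}^{n-1}\frac{|G_i|}2\,|s_{i+1}-s_i| .
\end{equation}
\end{lemma}

\begin{proof}
Consider the curve that uses the upper arc on \(O_i\) if \(s_i<\tau\) and the lower arc otherwise, and that crosses \(G_i\) when the choices on \(O_i\) and \(O_{i+1}\) differ. It visits all exits in order. It uses the upper arc of \(O_i\) with probability \((1-s_i)/2\), and it crosses \(G_i\) with probability \(|s_{i+1}-s_i|/2\).
\end{proof}

\section{Accounting for the Expected Length}\label{sec:accounting}

We now define a potential whose increase pays for each term of~\eqref{eq:expected}. Fix \(U=1.76\), and write \(e(t)=(\cos t,\sin t)\).

\subsection{States and the Potential}

A \emph{state} is a disk, with center \(o\) and radius \(r\), together with a chord \([a,b]\) such that \(y(a)>0>y(b)\). Let \(e(\varphi)\) be the unit normal of the chord with \(|\varphi|<\pi/2\). If \(M\) is the midpoint of the chord, write \(o=M+Xe(\varphi)\) and \(X=r\sin\beta\), with \(|\beta|<\pi/2\). The chord has length \(2r\cos\beta\), and
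\begin{equation}\label{eq:ends}
a=o+r\,e\bigl(\tfrac\pi2+\beta+\varphi\bigr),\qquad b=o+r\,e\bigl(\tfrac{3\pi}2-\beta+\varphi\bigr).
\end{equation}
The condition \(y(a)>0>y(b)\) becomes
\begin{equation}\label{eq:range}
-\cos(\beta+\varphi)<s<\cos(\beta-\varphi).
\end{equation}
We also allow the chord to shrink to the left or the right point of the circle on the axis. These two states have \((\beta,\varphi)=(\frac\pi2,\arcsin s)\) and \((\beta,\varphi)=(-\frac\pi2,-\arcsin s)\).

\begin{definition}[Potential and residual]\label{def:potential}
Let \(F\) be an odd, nondecreasing, continuous and piecewise \(C^1\) function on \([-\frac\pi2,\frac\pi2]\). With \(y=y(o)\), the \emph{potential} of a state is
\[
\Psi=U\,x(o)-r\beta+y\varphi-|y|\,F\bigl(\beta-\operatorname{sgn}(y)\,\varphi\bigr).
\]
For \(s\ge0\), put \(\xi=\beta-\varphi\). The \emph{residual} of the state is
\begin{equation}\label{eq:residual}
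\begin{split}
\cE={}&\beta\sin\beta+\cos\beta-\varphi\sin\varphi-U\cos\varphi+\cos\beta\,|\sin\varphi-s\sin\beta|\\
&+F(\xi)\sin\varphi+s\cos\beta\,F'(\xi).
\end{split}
\end{equation}
For \(0\le\xi\le\frac\pi2\), put
\begin{equation}\label{eq:Q}
Q(\xi)=\bigl(\tfrac\pi2-\xi\bigr)\cos\xi+U\sin\xi-\tfrac\pi2-F(\xi)\cos\xi .
\end{equation}
\end{definition}

By~\eqref{eq:range}, the argument of \(F\) always lies in its domain. The potential is continuous, and it is invariant under reflection in the axis.

\subsection{The Potential Criterion}

\begin{proposition}[Potential criterion]\label{prop:criterion}
Suppose that \(Q\ge0\), and that \(\cE\le0\) at all states with \(s\ge0\), apart from finitely many values of \(\xi\). Then the sum~\eqref{eq:expected} is at most \(U\norm{u-v}\).
\end{proposition}

\begin{proof}
Start with the disk \(O_1\) and the chord \(\{u\}\). Alternately slide the chord on \(O_i\) from \(G_{i-1}\) to \(G_i\), and move the disk from \(O_i\) to \(O_{i+1}\) with the chord \(G_i\) fixed.

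\emph{Sliding the chord.} By~\eqref{eq:ends}, the angle \(\beta+\varphi\) decreases by \(L_i^+/r\), and \(\beta-\varphi\) decreases by \(L_i^-/r\). Thus \(-r\beta+y\varphi\) increases by
\[
\frac{L_i^++L_i^-}2+s_i\,\frac{L_i^--L_i^+}2 ,
\]
which is the term of \(O_i\) in~\eqref{eq:expected}. The last term of \(\Psi\) does not decrease, since \(F\) is nondecreasing.

\emph{Moving the disk.} The third vertex of the \((i+1)\)-th triangle lies on the forward side of \(G_i\) and is not inside \(O_i\). So the parameter \(X\) of \(O_{i+1}\) is at least that of \(O_i\). Let \(X\) increase from one value to the other. The angle \(\varphi\) and the half-length \(r\cos\beta\) stay fixed, and
\[
\frac{do}{dX}=e(\varphi),\qquad \frac{dr}{dX}=\sin\beta,\qquad \frac{d\beta}{dX}=\frac{\cos\beta}r,\qquad \frac{ds}{dX}=\frac{\sin\varphi-s\sin\beta}r .
\]
For \(s\ge0\), substitution gives
\[
\frac{|G_i|}2\Bigl|\frac{ds}{dX}\Bigr|-\frac{d\Psi}{dX}=\cE\le0 .
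\]
Reflection gives the same inequality for \(s\le0\). There are only finitely many exceptional values of \(X\), since \(\beta\) is strictly increasing and \(y\) is affine in \(X\). Integrating, we find that \(\Psi\) increases by at least the term of \(G_i\) in~\eqref{eq:expected}.

\emph{The ends.} By~\eqref{eq:Q}, the first state has potential \(Ux(u)+rQ(\arccos|s|)\ge Ux(u)\). The last state has potential \(Ux(v)-rQ(\arccos|s|)\le Ux(v)\). So the total increase of \(\Psi\) is at most \(U\norm{u-v}\).
\end{proof}

\section{Reduction of the Verification Space}\label{sec:reduction}

The residual depends on three parameters. In this section we eliminate \(s\) and express the result through \(Q\). For \(0<\xi<\frac\pi2\) and \(0<t\le\pi-\xi\), put
\begin{gather*}
A=1-\cos\xi,\qquad B=\sin\xi,\qquad \gamma=\tfrac\pi2-\xi,\qquad \Lambda=1-t\cot t,\qquad N=t-\sin t,\\
f(\xi,t)=A\Lambda-BN-Q(\xi)\cot t-Q'(\xi).
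\end{gather*}

\begin{lemma}[Three inequalities]\label{lem:three}
Suppose that, for all but finitely many \(\xi\in(0,\frac\pi2)\),
\begin{align}
f(\xi,t)&\le0 &&(0<t\le\tfrac\pi2),\tag{V1}\\
f(\xi,t)+2\sin t\,\bigl[\sin t\cos(\xi+t)-F'(\xi)\sin(\xi+t)\bigr]&\le0 &&(0<t\le\gamma),\tag{V2}\\
f(\xi,\tfrac\pi2+\omega)+2\cos\omega\cos(\xi+\omega)\,\bigl(\sin\omega-F'(\xi)\bigr)_+&\le0 &&(0\le\omega\le\gamma),\tag{V3}
\end{align}
where \((\cdot)_+\) is the positive part. Then the hypothesis on \(\cE\) in Proposition~\ref{prop:criterion} holds.
\end{lemma}

\begin{proof}
The map \((\beta,\varphi)\mapsto(-\beta,-\varphi)\) preserves~\eqref{eq:range} and~\eqref{eq:residual}, so assume \(\xi>0\). Put \(t=\frac\pi2-\beta\). Then \(\sin\varphi=\cos(\xi+t)\) and \(\cos\varphi=\sin(\xi+t)\).

At the upper end \(s=\cos\xi\) of~\eqref{eq:range}, the term with the absolute value equals \(B\sin^2t\). The two terms containing \(F\) add up to \((F\cos\xi)\cos t+(F\cos\xi)'\sin t\). Inserting~\eqref{eq:Q} gives
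\begin{equation}\label{eq:top}
\cE\big|_{s=\cos\xi}=f(\xi,t)\sin t .
\end{equation}
There are three cases.

If \(\varphi\le0\le\beta\), then \(\cE\) is nondecreasing in \(s\ge0\), and (V1) suffices.

If \(0\le\varphi\le\beta\), we use that \(\cE\) is convex in \(s\). At the lower end \(s=-\cos(\beta+\varphi)\), the expression~\eqref{eq:residual} exceeds~\eqref{eq:top} by \(2\cos^2\beta\,(\cos\beta\sin\varphi-F'\cos\varphi)\). So (V1) and (V2) suffice.

If \(\beta=-\omega\le0\), then \(\cE\) is affine in \(s\ge0\), with slope \(\cos\omega\,(F'-\sin\omega)\). The interval~\eqref{eq:range} has length \(2\cos\omega\cos(\xi+\omega)\), so (V3) suffices.
\end{proof}

\section{The Explicit Function}\label{sec:function}

We choose \(Q\) and recover \(F\) from~\eqref{eq:Q}. The choice is guided by the \emph{corner} \(t=\pi-\xi\), where the gate lies on the axis. There
\begin{equation}\label{eq:corner}
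B\,f(\xi,\pi-\xi)=Q\cos\xi-Q'\sin\xi-A\bigl[\pi-\xi-B(2+\cos\xi)\bigr].
\end{equation}
This expression vanishes when \(Q\) is the function
\[
C(\xi)=(U-\cos\xi)\sin\xi-(\pi-\xi)(1-\cos\xi).
\]
Let \(\xi_*=\arccos0.56\) and \(q=C(\xi_*)+0.0056\). Numerically,
\[
\sin\xi_*\approx0.828493,\qquad C(\xi_*)\approx0.041512,\qquad C'(\xi_*)\approx0.00456,\qquad q\approx0.047112 .
\]
Let \(\xi_1\in(0,\xi_*)\) solve \(0.2\sin\xi=q-0.01\cos\xi\). Then \(0.189<\tan\xi_1<0.19\). Define
\begin{equation}\label{eq:explicit}
Q(\xi)=\begin{cases}
0.2\sin\xi & \text{on piece I: } 0\le\xi\le\xi_1,\\
q-0.01\cos\xi & \text{on piece II: } \xi_1\le\xi\le\xi_*,\\
C(\xi) & \text{on piece III: } \xi_*\le\xi\le\frac\pi2 .
\end{cases}
\end{equation}
From now on, \(T=\tan\xi\), \(T_*=\tan\xi_*\approx1.4795\), \(w=\cos\xi=\sin\gamma\), and \(\alpha=A/B=\tan(\xi/2)\). Let \(\ell(T)\) be the piecewise linear function through the points
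\[
(0.189,\,0.497),\qquad(0.542,\,0.224),\qquad(1.07,\,0.224),\qquad(T_*,\,0.33).
\]

\begin{lemma}[The derivative of \(F\)]\label{lem:F}
Equations~\eqref{eq:Q} and~\eqref{eq:explicit} define a function \(F\) whose odd extension is as required in Definition~\ref{def:potential}. Moreover:
\begin{enumerate}
\item on piece I, \(F'\ge0.547-1.304\,T\);
\item on piece II, \(F'\) is convex in \(T\), \(F'\ge\ell(T)\), and \(F'\ge0.76-1.618\,T+1.76\,T^2-0.809\,T^3\);
\item on piece III, \(0.6\,w\le F'\le\frac23w\).
\end{enumerate}
\end{lemma}

\begin{proof}
The function \(Q\) is continuous, and \(Q(0)=0\) gives \(F(0)=0\). Differentiating~\eqref{eq:Q} gives
\[
F'=\frac{U-(\frac\pi2+Q)\sin\xi-Q'\cos\xi}{\cos^2\xi}-1 .
\]
We use \(\sqrt{1+T^2}\le1+T^2/2\). On piece I,
\[
F'=0.56+1.56\,T^2-\tfrac\pi2T\sqrt{1+T^2}\ge0.56-1.571\,T+1.41\,T^2 ,
\]
and the tangent of the last expression at \(T=0.095\) gives the first claim.

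On piece II,
\[
F'=0.76+1.76\,T^2-c\,T\sqrt{1+T^2},\qquad c=\tfrac\pi2+q\approx1.617908 .
\]
This gives the cubic bound. The second derivative in \(T\) is at least \(3.52-2c>0\). The three parts of \(\ell\) lie, respectively, below the tangent at \(T=0.3\), below the minimum \((U+\sqrt{U^2-c^2})/2-1>0.226\), and below the tangent at \(T=1.3\). The two tangents have value \(0.41166\) and slope \(-0.77262\), and value \(0.28476\) and slope \(0.25532\).

On piece III, \(F=\gamma/\sin\gamma-\frac\pi2+\cos\gamma\), which is smooth up to \(\gamma=0\), and \(F'=w-(w-\gamma\cos\gamma)/w^2\). The power series of \(w-\gamma\cos\gamma\) in \(w\) has nonnegative coefficients and starts with \(w^3/3\). Evaluating at \(w=0.56\), we get
\begin{equation}\label{eq:series}
w^3/3\le w-\gamma\cos\gamma\le0.4\,w^3\qquad(0\le w\le0.56).
\end{equation}
This proves the third claim. In particular, \(F'\ge0\) on all pieces.
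\end{proof}

\section{Verifying the Three Inequalities}\label{sec:verify}

In this section we prove (V1)--(V3) for the function~\eqref{eq:explicit}. Convexity in \(\xi\), suitably parametrized, reduces most cases to a few functions of one variable. We twice use the following interpolation bound. If \(g''\ge-m\) on an interval of length \(h\), where \(m\ge0\), then \(g\) exceeds the larger of its two end values by at most \(mh^2/8\).

\subsection{Inequality (V1)}

\begin{lemma}\label{lem:V1}
Inequality \textup{(V1)} holds, and \(Q\ge0\).
\end{lemma}

\begin{proof}
We first show that, for \(0<t\le\frac\pi2\),
\begin{equation}\label{eq:two}
\Lambda-N\le2-\tfrac\pi2,\qquad 0.44\,\Lambda-N\sin\xi_*-C(\xi_*)\cot t\le0.003 .
\end{equation}
The first inequality holds because \(\Lambda'\ge2t/3\ge1-\cos t=N'\). For the second, suppose first that \(t\le0.8\). Then \(\Lambda\le0.35\,t^2\) and \(N\ge0.161\,t^3\). So the first two terms add up to at most \(0.154\,t^2-0.133\,t^3\le0.031\), whereas \(C(\xi_*)\cot t>0.04\). On \([0.8,\frac\pi2]\), the left-hand side has second derivative at least \(-0.7\), since \(\Lambda''\ge\frac23\). Its values at \(t=0.8,\,1,\,1.2,\,1.4,\,\frac\pi2\) are less than
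\[
-0.010,\quad-0.0005,\quad-0.003,\quad-0.016,\quad-0.032 .
\]
The interpolation bound adds at most \(0.0035\). This proves~\eqref{eq:two}.

\emph{Piece I.} Here \(A\Lambda\le A<0.018<Q'\).

\emph{Piece II.} The formula \(f=A\Lambda-B(N+0.01)-(q-0.01+0.01A)\cot t\) is convex in \(A\), because \(B=\sqrt{2A-A^2}\) is concave. It is nonpositive at \(A=0\), and by~\eqref{eq:two} also at \(A=0.44\).

\emph{Piece III.} Write \((A,B)=\lambda\,(0.44,\sin\xi_*)+\mu\,(1,1)\). Then \(0\le\lambda\le1\) and \(\mu\ge0\). By~\eqref{eq:two},
\[
A\Lambda-BN\le C(\xi_*)\cot t+0.003\,\lambda+(2-\tfrac\pi2)\mu .
\]
It suffices to prove that \(D=C'-0.003\,\lambda-(2-\frac\pi2)\mu\) is nonnegative, since this also gives \(C\ge C(\xi_*)>0\). Substitution gives
\[
D/w=1.76-c_1-2w+c_1\tan(\gamma/2)+(1-\gamma\cot\gamma),\qquad c_1\approx1.0924 .
\]
The last two terms have power series in \(w\) with nonnegative coefficients. Their derivatives in \(w\) add up to less than \(1.3\) at \(w=0.56\), and hence on the whole piece. So \(D/w\) decreases in \(w\). At \(w=0.56\) we have \(D=C'(\xi_*)-0.003>0\).
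\end{proof}

\subsection{Inequality (V2)}

\begin{lemma}\label{lem:V2}
Inequality \textup{(V2)} holds.
\end{lemma}

\begin{proof}
\emph{Piece I.} We have \(A\Lambda-BN\le0.007\). Indeed, \(A\Lambda\le0.018\cdot0.36\) for \(t\le1\), and \(N>0.15>\alpha\Lambda\) for \(1\le t\le\frac\pi2\). Also \(Q\cot t+Q'=0.2\sin(\xi+t)/\sin t\). Multiply (V2) by \(\sin t/\sin(\xi+t)\le1\). It then suffices to prove
\[
2\sin^2t\,\Bigl(\cos t-0.547+1.304\,T-\frac T{\sin t+T\cos t}\Bigr)\le0.193\qquad(0\le T\le0.19).
\]
The left-hand side is convex in \(T\), so we check the two ends for all \(t\in(0,\frac\pi2]\). Put \(p=\cos t\). At \(T=0\), it is \(2(1-p^2)(p-0.547)<0.183\). At \(T=0.19\), the fraction is convex in \(p\), and its tangent at \(p=0.75\) shows that it is at least \(0.028+0.277\,p\). So the left-hand side is at most \(2(1-p^2)(0.723\,p-0.327)<0.189\).

\emph{Piece II with \(T\ge0.82\), and piece III.} We have
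\[
\sin t\cot(\xi+t)\le\tan t\,\tan(\gamma-t)\le\tan^2(\gamma/2)\le F' .
\]
The last step uses \(\tan^2(\gamma/2)<0.224\) for \(T\ge0.82\), and \(\tan^2(\gamma/2)\le w^2\le0.6\,w\) on piece III. So the bracket in (V2) is nonpositive, and (V1) applies.

\emph{Piece II with \(T\le0.82\).} Put \(k=\cot t\). After division by \(2\sin^2t\cos\xi\), inequality (V2) reads
\begin{equation}\label{eq:V2mid}
\cos t+\frac{f}{2\sin^2t\cos\xi}\le F'(1+Tk)+T\sin t .
\end{equation}
The function \(\sin t=(1+k^2)^{-1/2}\) is concave and then convex in \(k\ge0\). It lies above its tangent at \(k=1.46\), and so \(\sin t\ge0.565-0.2635\,(k-1.46)\). The right-hand side of~\eqref{eq:V2mid} is therefore at least \(J_0+J_1(k-1.46)\), where
\[
J_0=F'(1+1.46\,T)+0.565\,T,\qquad J_1=T(F'-0.2635).
\]
By Lemma~\ref{lem:F},
\[
J_0\ge0.76+T\,(0.0566-0.6023\,T+1.7606\,T^2-1.1812\,T^3).
\]
The cubic is at least \(-0.004\) on \([0,0.3]\) and positive on \([0.3,0.82]\). Hence \(J_0\ge0.758\). The convex function \(F'\) is at least \(0.226\), and it lies below the line through \((0.189,0.512)\) and \((0.82,0.228)\). Hence \(-0.031\le J_1\le0.063\).

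If \(t\ge0.9\), then (V1) bounds the left-hand side of~\eqref{eq:V2mid} by \(\cos0.9<0.63\). The right-hand side is at least \(0.758-0.063\cdot1.46>0.66\).

If \(t\le0.9\), then \(\Lambda\le0.353\,t^2\) and \(N\ge0.16\,t^3\). Maximizing the resulting cubic gives \(A\Lambda-BN\le0.255\,\alpha^3B\le0.0117\,B\). Since \(B<0.64\), \(k>0.79\), \(Q>0.0371\) and \(Q'=0.01B\), we get \(f\le-0.035\,k\). So the left-hand side of~\eqref{eq:V2mid} is at most
\[
g(k)=k/\sqrt{1+k^2}-0.0175\,k(1+k^2).
\]
Here \(g(1.46)<0.7451\) and \(0.051<g'(1.46)<0.052\). Moreover, \(g''=-3k\,[(1+k^2)^{-5/2}+0.035]\le-0.3\) for \(k\ge0.79\). Therefore
\[
g(k)-J_1(k-1.46)\le0.7451+0.083^2/0.6<0.758\le J_0 .\qedhere
\]
\end{proof}

\subsection{Inequality (V3)}

In this subsection, \(t=\frac\pi2+\omega\), \(z=\tan\omega\) and \(p=\sin\omega\). Then
\[
\Lambda=1+(\tfrac\pi2+\omega)z,\qquad N=\tfrac\pi2+\omega-\cos\omega,\qquad \cos(\xi+\omega)=(1-Tz)\cos\xi\cos\omega .
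\]

\begin{lemma}\label{lem:V3}
Inequality \textup{(V3)} holds.
\end{lemma}

\begin{proof}
\emph{Piece I.} By continuity we may assume \(Tz<1\). After division by \((1-Tz)\cos\xi\), the inequality reads
\[
2(1-p^2)(p-F')_+\le0.2+Y,\qquad Y=\frac{T(N-\alpha\Lambda)}{1-Tz} .
\]
Since \(\alpha\le T/2\le0.095\),
\[
Y-T(N-\alpha)\ge\frac{T^2z}{1-Tz}\Bigl(\frac\pi4+\frac\omega2-\cos\omega-\alpha\Bigr)\ge-0.2\,T^2 .
\]
For the last step, the bracket is positive when \(\omega\ge0.47\). For smaller \(\omega\) it is at least \(-0.31\), and \(z/(1-Tz)<0.57\). As \(N\ge0.57+p+p^2/2\), we obtain \(Y\ge T(0.4+p+p^2/2)\). So it suffices that
\[
2(1-p^2)(p-0.547+1.304\,T)\le0.2+T(0.4+p+p^2/2)\qquad(0\le p\le1).
\]
This is linear in \(T\). At \(T=0\), the left-hand side is less than \(0.183\). At \(T=0.19\), the right-hand side exceeds the left by at least \(2p^3-0.503\,p^2-1.81\,p+0.874>0.03\).

\emph{Piece III.} We prove (V3) with \(F'\) in the positive part replaced by the smaller number \(0.589\,w\). Let \(R(\omega)=f\cos\omega\). Direct differentiation gives
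\[
R''+R=\kappa(\omega),\qquad \kappa(\omega)=2A\cos\omega+B(3p^2+2p-1).
\]
On this piece \(A\le B\le2A\) and \(\cos\omega>0.82\). Hence \(\kappa\) is nonnegative and increasing on \([0,\gamma]\), and its largest value is \(\kappa(\gamma)=(1+3w^2)\cos\gamma\). We have \(R(0)\le0\) by (V1), and \(R(\gamma)=0\) by~\eqref{eq:corner}. The maximum principle for \(R''+R\ge0\), on an interval shorter than \(\pi\), gives \(R\le0\). This settles the case \(p\le0.589\,w\).

Otherwise put \(\delta=\gamma-\omega\), so that \(\delta\le0.411\,w/\cos\gamma<0.28\). We must show, for \(\delta>0\), that
\[
-R/\sin\delta\ge2(1-p^2)(p-0.589\,w).
\]
Differentiating~\eqref{eq:top} at the corner, and using~\eqref{eq:series} and Lemma~\ref{lem:F}, gives
\[
R'(\gamma)=\gamma\cos\gamma+0.76-2w(1-w^2)-w^2F'\ge0.76-w+0.933\,w^3 .
\]
Integrating the differential equation from the corner, we get
\[
-R/\sin\delta\ge R'(\gamma)-\kappa(\gamma)\tan(\delta/2)\ge R'(\gamma)-0.51\,\delta\,(1+3w^2)\cos\gamma .
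\]
The function \(2(1-p^2)(p-0.589\,w)\) is concave in \(\omega\) on the range considered. By its tangent at \(\omega=\gamma\), it is at most
\[
0.822\,w(1-w^2)-\delta\,(2-3.644\,w^2)\cos\gamma .
\]
For \(0\le w\le0.56\), the first bound exceeds the second by at least
\[
0.76-1.822\,w+1.755\,w^3-\delta\,(5.174\,w^2-1.49)\cos\gamma\ge0.047-0.28\cdot0.133>0 .
\]

\emph{Piece II.} Use the formula for \(Q\) on this piece for all \(T\in[0.189,T_*]\). Let \(g\) be the left-hand side of (V3) with \(F'\) replaced by \(\ell(T)\). Then \(g/\cos\xi\) is the larger of
\[
g_1=\bigl(\sqrt{1+T^2}-1\bigr)\Lambda-T(N+0.01)+\bigl(q\sqrt{1+T^2}-0.01\bigr)z
\]
and \(g_2=g_1+2\cos^2\omega\,(1-Tz)(p-\ell(T))\).

Fix \(\omega\). The function \(g_1\) is convex in \(T\). Between two breakpoints of \(\ell\),
\[
\partial_T^2g_2\ge\Lambda\,(1+T^2)^{-3/2}+4\ell'\sin\omega\cos\omega\ge0 .
\]
This is clear where \(\ell'\ge0\). On the first interval it follows from
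\[
\Lambda\ge1+1.57\,\omega+\omega^2\ge4.56\,(0.096+0.66\,\omega)\ge4.56\sin\omega\cos\omega .
\]
So it suffices to prove \(g\le0\) at the corner \(Tz=1\) and at the four breakpoints.

At the corner, \(g=f\). By~\eqref{eq:corner}, we need that
\[
Z(\xi)=A\bigl[\pi-\xi-B(2+\cos\xi)\bigr]-q\cos\xi+0.01
\]
is nonnegative. We have \(Z'=B\,[\pi+q-\xi-2\sin\xi-3\sin\xi\cos\xi]\), and the bracket decreases on \([0,\xi_*]\). Hence \(Z\) takes its minimum at an end of the interval. Its values at \(T=0.189\) and \(T=T_*\) exceed \(0.005\) and \(0.003\).

At \(T=T_*\), the claim follows from the proof for piece III. Indeed, \(Q\) has the same value, \(Q'\) is larger, and \(0.33\ge0.589\cdot0.56\).

For the other three breakpoints, Table~\ref{tab:values} gives upper bounds for \(g\). The second derivative of \(f\) in \(\omega\) is at least \(-B\ge-0.74\). That of \(2\cos\omega\cos(\xi+\omega)(p-\ell)\) is
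\[
-4(p-\ell)\cos(\xi+2\omega)-4\cos\omega\sin(\xi+2\omega)-2p\cos\omega\cos(\xi+\omega)\ge-4\sqrt{1+\ell^2}-0.77 .
\]
So \(g\) is the larger of two functions with second derivative at least \(-6\). The interpolation bound adds at most \(0.03\). On the last interval of the first row, which has length less than \(0.185\), it adds less than \(0.026\). Hence \(g<0\) in all three cases.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{@{}lcccccccc@{}}
\toprule
\(\omega\) & \(0\) & \(0.2\) & \(0.4\) & \(0.6\) & \(0.8\) & \(1.0\) & \(1.2\) & \(\gamma\)\\
\midrule
\(T=0.189\) & \(-0.09\) & \(-0.11\) & \(-0.14\) & \(-0.10\) & \(-0.04\) & \(-0.09\) & \(-0.15\) & \(-0.029\)\\
\(T=0.542\) & \(-0.15\) & \(-0.20\) & \(-0.07\) & \(-0.06\) & \(-0.16\) & \(-0.25\) & & \(-0.25\)\\
\(T=1.07\) & \(-0.10\) & \(-0.14\) & \(-0.07\) & \(-0.08\) & & & & \(-0.12\)\\
\bottomrule
\end{tabular}
\caption{Upper bounds for \(g\) in the proof of Lemma~\ref{lem:V3}. Blank entries have \(\omega>\gamma\).}
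\label{tab:values}
\end{table}

\section{The Deterministic Lower Bound}\label{sec:lower}

In this section we construct sixteen triangulations with the same source and target, one for each choice of four signs. Each sign stays hidden until the algorithm has reached a certain gate.

\subsection{The Disks}

We use five disks \(O_j\), with centers \(o_j\), radii \(r_j\) and distances \(R_j=\norm{o_j-v}\). Put \(r_5=R_5=1\), so that \(v\in\partial O_5\). Table~\ref{tab:rounds} specifies \(r_j\) and two angles \(\theta_j,\psi_j\) for \(1\le j\le4\). Let \(d_j=(r_{j+1}-r_j)/\cos\theta_j\) for \(j\le3\), and let \(d_4=0.69\). Going backward, define \(R_j\), \(\varphi_j\) and \(t_j\) by
\begin{equation}\label{eq:rounds}
R_j\cos\varphi_j=d_j+R_{j+1}\cos\psi_j,\qquad R_j\sin\varphi_j=R_{j+1}\sin\psi_j,\qquad t_j=\theta_j-\varphi_j .
\end{equation}
Put \(t_5=\pi\) and
\[
K_j=d_j\sin\theta_j+r_{j+1}(t_{j+1}-\theta_j+\psi_j).
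\]

\begin{table}[ht]
\centering
\begin{tabular}{@{}cccccccc@{}}
\toprule
\(j\) & \(r_j\) & \(\theta_j\) & \(\psi_j\) & \(d_j\) & \(R_j\) & \(t_j\) & \(K_j\)\\
\midrule
1 & 0.22 & 0.054 & 0.028 & 0.20029 & 2.31240 & 0.02842 & 0.03462\\
2 & 0.42 & 0.171 & 0.102 & 0.28414 & 2.11218 & 0.08270 & 0.19124\\
3 & 0.7 & 0.585 & 0.386 & 0.35984 & 1.82932 & 0.27312 & 0.97124\\
4 & 1 & \(\pi/2\) & 0.999 & 0.69 & 1.49093 & 0.97154 & 3.25980\\
\bottomrule
\end{tabular}
\caption{The four rounds. The values \(r_j,\theta_j,\psi_j\) are exact, and the others are accurate to \(10^{-5}\).}
\label{tab:rounds}
\end{table}

These values satisfy, for \(1\le j\le4\),
\begin{equation}\label{eq:balance}
\theta_j+\psi_j<t_{j+1},\qquad r_{j+1}\psi_j<r_j\sin\theta_j .
\end{equation}

Place \(u\) at distance \(r_1+R_1\) from \(v\), and place \(o_1\) on \([u,v]\) at distance \(r_1\) from \(u\). Given signs \(\sigma_1,\dots,\sigma_4\), place \(o_{j+1}\) at distance \(d_j\) from \(o_j\), in the direction of \(v-o_j\) rotated by \(\sigma_j\varphi_j\). By~\eqref{eq:rounds}, the distance from \(o_{j+1}\) to \(v\) is \(R_{j+1}\) for both signs.

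We describe a point on the upper or the lower side of \(\partial O_j\) by its \emph{position}, the central angle between it and the point of \(\partial O_j\) farthest from \(v\). The two outer common tangents of \(O_j\) and \(O_{j+1}\) have length \(d_j\sin\theta_j\). If \(\sigma_j=+1\), they touch \(O_j\) at the upper position \(t_j\) and the lower position \(\theta_j+\varphi_j\). We call the chord between these points the \emph{exit gate} of \(O_j\). They touch \(O_{j+1}\) at the upper position \(\theta_j-\psi_j\) and the lower position \(\theta_j+\psi_j\). This chord is the \emph{entry gate} of \(O_{j+1}\). If \(\sigma_j=-1\), the two sides are exchanged. The entry gate of \(O_1\) is the point \(u\).

By the first inequality in~\eqref{eq:balance}, the entry gate of each disk precedes its exit gate on both sides. So the tangents and the arcs between them bound a convex region.

\subsection{The Triangulation}

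Fix \(k\), and let \(n\) be large. For \(j\le4\), the \(j\)-th \emph{checkpoint} is the chord of \(O_j\) with both ends at position \(t_j-1/n\). The fifth checkpoint is \(v\).

On each disk, draw chords in \(n\) equal steps from the entry gate to the checkpoint, interpolating both positions linearly. For \(j\le4\), continue with \(k+1\) symmetric chords, the last of which has both ends at position \(t_j\), and then draw the exit gate. The point set consists of the ends of all these chords, and it is in convex position.

Triangulate each quadrilateral inside a disk by the diagonal from its earlier lower vertex to its later upper vertex. Between two consecutive disks there is an isosceles trapezoid. Triangulate it by the same diagonal if \(\sigma_j=+1\), and by the other one if \(\sigma_j=-1\).

The circumcenter of this trapezoid is the midpoint of \([o_j,o_{j+1}]\). Hence every edge is locally Delaunay, and the triangulation is Delaunay. Its part up to the last symmetric chord of \(O_j\) depends only on \(\sigma_1,\dots,\sigma_{j-1}\).

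\begin{lemma}[Cost of a round]\label{lem:round}
Every path from \(u\) to the first checkpoint has length at least \(r_1t_1-O(1/n)\). If \(\sigma_j=+1\), every path from the upper end of the \(j\)-th checkpoint to the next checkpoint has length at least \(K_j-O(1/n)\). The same holds for the lower end if \(\sigma_j=-1\).
\end{lemma}

\begin{proof}
Suppose that \(\sigma_j=+1\), and let \([a,b]\) be the exit gate of \(O_j\), with \(a\) its upper end. Consider the part of the triangulation from \([a,b]\) to the next checkpoint. For a vertex in this part, let \(h\) be the length of the boundary path from it to the checkpoint along its own side. Then \(h(a)=K_j+O(1/n)\). We claim that \(h\) changes along each edge by at most the length of the edge, except for edges within distance \(O(1/n)\) of \(v\).

This is clear for boundary edges. Across \([a,b]\), the change is \(2r_{j+1}\psi_j+O(1/n)\). By~\eqref{eq:balance}, this is less than \(\norm{a-b}=2r_j\sin\theta_j\).

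The diagonal of the trapezoid joins \(b\) to the upper end of the next entry gate. The change along it is \(|d_j\sin\theta_j-2r_{j+1}\psi_j|+O(1/n)\). Its length exceeds both \(d_j\sin\theta_j\) and \(2r_j\sin\theta_j\), so the claim holds for it.

A chord of \(O_{j+1}\) with positions \(\theta\mp\psi\) has length \(2r_{j+1}\sin\theta\), and the change across it is \(2r_{j+1}\psi+O(1/n)\). The function \(\sin\theta-\psi\) is concave along the interpolation and positive at the entry gate. It is also positive at the checkpoint, unless that checkpoint is \(v\), where it vanishes. In the first case it is bounded below by a positive constant, and in the second by a constant times the distance to \(v\). This margin absorbs the errors \(O(1/n)\), also for the diagonals, and proves the claim.

Now take a path from the upper end of the \(j\)-th checkpoint, which is within \(O(1/n)\) of \(a\). Consider its last visit to \(\{a,b\}\) before it first reaches the next checkpoint. If this visit is to \(a\), the path has length at least \(h(a)-O(1/n)\). If it is to \(b\), the path has length at least \(\norm{a-b}+h(b)-O(1/n)\ge h(a)-O(1/n)\).

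The case \(\sigma_j=-1\) is symmetric. The first assertion follows from the same argument on \(O_1\), where \(\psi=0\) and the exceptional edges lie within \(O(1/n)\) of \(u\).
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We use the threshold rule of Definition~\ref{def:rule}, which always reaches \(v\). By Lemma~\ref{lem:F}, the function \(F\) given by~\eqref{eq:explicit} is admissible in Definition~\ref{def:potential}. Lemmas~\ref{lem:V1}--\ref{lem:V3} show that \(Q\ge0\) and that (V1)--(V3) hold. By Lemma~\ref{lem:three} and Proposition~\ref{prop:criterion}, the sum~\eqref{eq:expected} is at most \(1.76\,\norm{u-v}\). By Lemma~\ref{lem:expected}, so is the expected length of the path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a deterministic \(k\)-local algorithm, and run it on the triangulations of Section~\ref{sec:lower}. If it reaches \(v\), it reaches the checkpoints in order. Until its first arrival at the \(j\)-th checkpoint, everything it has seen depends only on \(\sigma_1,\dots,\sigma_{j-1}\). Choose \(\sigma_j=+1\) if it arrives at the upper end, and \(\sigma_j=-1\) otherwise. This selects one of the sixteen triangulations.

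By Lemma~\ref{lem:round}, the path of the algorithm on this triangulation has length at least
\[
r_1t_1+K_1+K_2+K_3+K_4-O(1/n)\ge4.463-O(1/n).
\]
On the other hand, \(\norm{u-v}=r_1+R_1<2.5325\). Since \(4.463/2.5325>1.7622\), the ratio exceeds \(1.762\) for large \(n\).
\end{proof}

\section{Concluding Remarks}

The optimal randomized routing ratio on Delaunay triangulations lies between \(1.5932\) and \(1.76\), and it is strictly smaller than the deterministic one. The upper bound uses only that the edges crossed by \([u,v]\) are locally Delaunay. It therefore also holds for mutually visible vertices of a constrained Delaunay triangulation.

The exact stretch factor remains open, as does the question of~\cite{mcd} whether the reduction to disk chains is tight. Our results add the question whether \(\rho_{\rm rand}\) equals the worst-case stretch factor. A positive answer would mean that not knowing the triangulation costs nothing in the worst case. We chose the uniform threshold because it makes the residual convex in \(s\), and other distributions may give smaller ratios. For deterministic algorithms, the interval from \(1.762\) to \(3.56\) remains.

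\end{document}
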